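\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Transversal rotations at singly exponential cost]{Asymptotically good binary CSS codes with transversal rotations at singly exponential cost}
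\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 94B05. Secondary: 81P70, 94B27, 13F35}
\keywords{CSS codes, triorthogonal codes, transversal gates, algebraic geometry codes, Witt vectors}

\begin{document}

\begin{abstract}
For every level $h\geq3$ of the Clifford hierarchy, there are asymptotically good binary CSS codes on which the strongly transversal rotation $R_h$ acts as the logical rotation with no correction. The known guarantees for their rate and relative distance are doubly exponentially small in $h$. By lifting algebraic geometry codes to Witt vectors, we construct explicit codes of this kind, which are also fully addressable, with rate and relative distance at least $9^{-h}/27$. We prove that both quantities are $O(2^{-h})$ for every such CSS code of distance at least two, so the optimal dependence on the level is $2^{-\Theta(h)}$. When a lower-level correction is allowed, we improve the known guarantee from order $8^{-h}$ to order $2^{-17h/6}$. For the $T$ gate, we raise the rate of good correction-free CSS codes from about $2\cdot10^{-5}$ to more than $0.055$, and that of good triorthogonal codes from $0.035$ to $0.062$. We also show that no error-detecting triorthogonal code has rate above $1/3$.
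\end{abstract}

\maketitle

\section{Introduction}
A transversal gate acts on each physical qubit separately, so it cannot turn one fault into several. We study binary CSS codes on which $R_h=\diag(1,e^{2\pi i/2^h})$, applied to all $N$ physical qubits, performs the same rotation on all $K$ logical qubits. The gate $R_h$ lies in level $h$ of the Clifford hierarchy, and $R_3=T$. For $h=3$, the triorthogonal codes of Bravyi and Haah \cite{BH} have this property up to a Clifford correction, and their parameters govern the cost of magic state distillation.

Algebraic geometry (AG) codes were used in \cite{WHY,GG,Ngu} to obtain asymptotically good codes with a transversal non-Clifford gate acting on several qubits. For the single-qubit gate $T$, Wills \cite{Wil} reached constant rate with growing distance. San-Jos\'e \cite{SJ} then gave the first asymptotically good families, at every level $h\geq3$. If a correction from level $h-1$ is allowed, his bounds give rate and relative distance of order $8^{-h}$. Without a correction, his proof uses Schur products with $2^{2^{h-1}-1}$ factors, and the guarantees are doubly exponentially small in $h$.

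Lin, Wu and Cheng \cite{LWC}, for $h=3$, and Meiburg \cite{Mei}, for every $h$, constructed correction-free CSS codes that are \emph{fully addressable}: each logical qubit can be given its own power of $R_h$. The CSS codes of \cite{Mei} use Schur products of the same doubly exponential order. Outside the class of binary CSS codes, addressability is much cheaper \cite{Mei,WLC}, and Wu, Lin and Cheng \cite{WLC} obtain rate and relative distance $52/(675h)$ explicitly. This leaves the question of how the parameters of CSS codes must depend on $h$.

We show that the dependence is singly exponential. Our main result, Theorem~\ref{thm:main}, gives explicit correction-free and fully addressable $[[N,K,\Delta]]_2$ CSS codes that satisfy the first inequality below. Theorem~\ref{thm:upper} shows that the second holds for every CSS code with $\Delta\geq2$ and a transversal diagonal implementation of $\overline R_h^{\otimes K}$:
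\[
 \frac{2}{27}\,9^{-h}\leq\frac{K+\Delta}{N}\leq4\cdot2^{-h}.
\]
In particular, CSS codes cannot have the $1/h$ scaling of \cite{WLC}. We do not determine the optimal base of the exponential. When a correction is allowed, we lower the base from $8$ to $2^{17/6}<7.13$ (Theorem~\ref{thm:corrected}). We also prove that an error-detecting $h$-orthogonal code has $N\geq(2^{h-1}-1)K$, and that this constant is optimal. For $h=3$, this improves the bound $N\geq2K$ of Nezami and Haah \cite{NH}.

Table~\ref{tab:T} gives the resulting constants for the $T$ gate. It compares CSS codes only. If one asks just for addressability and allows non-CSS codes, the constants of \cite{WLC} remain better than those in its last row.

\begin{table}[ht]
\small
\begin{tabular}{l|l|l}
Physical operations & Earlier guarantees & This paper\\ \hline
$T^{\otimes N}$, Clifford correction & $\cR<3/85$ \cite{SJ} & any $\cR<10/161$ $(*)$\\
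$T^{\otimes N}$, no correction & $\cR,\delta<2.1\cdot10^{-5}$ \cite{SJ,Mei} & $\cR=\delta=1/295$\\
 & & any $\cR<10/181$ $(*)$\\
Also addressing by subsets & $\cR=4\delta=4/195118$ \cite{Mei} & $\cR=\delta=1/9408$\\
Only addressing by powers & $\cR=4\delta=4/13937$ \cite{Mei} & $\cR=\delta=1/2208$
\end{tabular}
\medskip
\caption{Rate $\cR$ and relative distance $\delta>0$ of good binary CSS codes for the $T$ gate. The families marked $(*)$ come from a probabilistic argument. The others are explicit.}\label{tab:T}
\end{table}

The idea of the main construction is as follows. The proofs in \cite{SJ,Mei} first establish an identity modulo $2$ and then raise it to an identity modulo $2^h$. The raising step needs overlaps of $2^{h-1}$ binary words, and controlling overlaps of $r$ words costs a Schur power of order $2^{r-1}$. This produces two exponentials. We instead work modulo $2^h$ in the outer code. The Teichm\"uller lift of a function in $L(G)$ belongs to a group of Witt vectors whose components lie in $L(G),L(2G),\ldots,L(2^{h-1}G)$, and interpolation in this group gives the phase identity directly. Witt vectors of functions on curves were used in classical coding theory by Voloch and Walker \cite{VW}. Our binary coordinates are the parities used in \cite{SJ}. From \cite{Mei} we take the use of interpolation at reserved places, and of repetition to address by subsets.

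Section~\ref{s:prelim} fixes notation. Section~\ref{s:outer} treats the outer codes, and Section~\ref{s:inner} the passage to the binary alphabet. The constructions without and with a correction are in Sections~\ref{s:free} and~\ref{s:corrected}. Section~\ref{s:upper} proves the upper bounds, and Section~\ref{s:T} is devoted to the $T$ gate.

\section{Preliminaries}\label{s:prelim}
Throughout, $h\geq3$, $\tau=2^{h-1}$, $q=2^m$, and $\Tr:\F_q\to\F_2$ is the trace. We write $\sigma(k)$ for the number of ones in the binary expansion of $k$. Bits are read as the integers $0$ and $1$ when they occur in a phase, and $\oplus$ denotes their sum modulo $2$. For bits $z_1,\ldots,z_r$, we use the standard identity
\begin{equation}\label{eq:xor}
 z_1\oplus\cdots\oplus z_r=\sum_{\varnothing\neq I\subset\{1,\ldots,r\}}(-2)^{|I|-1}\prod_{i\in I}z_i
\end{equation}
and its M\"obius inverse
\begin{equation}\label{eq:difference}
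 \sum_{I\subset\{1,\ldots,r\}}(-1)^{r-|I|}\bigoplus_{i\in I}z_i=(-2)^{r-1}z_1\cdots z_r.
\end{equation}

\subsection{Schur products and AG codes}
The coordinate-wise product is denoted by $\star$, and $\cC^{\star r}$ is the span of the products of $r$ words of $\cC$. Let $G$ be a divisor of a function field of genus $g$ over $\F_q$, with Riemann--Roch space $L(G)$. Among the rational places outside $\supp G$, a nonzero $f\in L(G)$ has at most $\deg G$ zeros. The values of $f$ at any $b$ of these places can be prescribed freely if $\deg G-b\geq2g-1$. See \cite[Chs.~1 and 2]{Sti}.

\subsection{CSS codes, gates, and triorthogonal codes}
We describe a CSS code by a binary linear code $C_1\subset\F_2^N$ and a linear surjection $u:C_1\to\F_2^K$. We call $u(x)$ the \emph{label} of $x$ and put $C_2=\ker u$. Each logical basis state is the uniform superposition of the words with a given label, and logical gates always refer to this basis. The distances $d_X$ and $d_Z$ are the minimum weights in $C_1\setminus C_2$ and $C_2^\perp\setminus C_1^\perp$, and $\Delta=\min\{d_X,d_Z\}$. A family is \emph{asymptotically good} if $N\to\infty$ and $K,\Delta=\Omega(N)$.

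The gate $\bigotimes_jR_h^{\nu_j}$ acts as $\bigotimes_i\overline R_h^{\,a_i}$ exactly when
\begin{equation}\label{eq:phase}
 \sum_{j=1}^N\nu_jx_j\equiv\sum_{i=1}^Ka_iu_i(x)\pmod{2^h}\qquad\text{for all }x\in C_1.
\end{equation}

\begin{definition}
Let $r\geq2$. A CSS code is \emph{$r$-orthogonal} if, for all $x^{(1)},\ldots,x^{(r)}\in C_1$,
\begin{equation}\label{eq:orth}
 \sum_{j=1}^Nx^{(1)}_j\cdots x^{(r)}_j\equiv\sum_{i=1}^Ku_i(x^{(1)})\cdots u_i(x^{(r)})\pmod2.
\end{equation}
For $r=3$, the code is called \emph{triorthogonal}.
\end{definition}

Repeating an argument shows that \eqref{eq:orth} also holds with fewer factors. By multilinearity, the definition says that $K$ words with the unit vectors as labels, followed by a basis of $C_2$, form an $r$-orthogonal matrix in the sense of \cite[Def.~2.2]{SJ}. On an $h$-orthogonal code, $R_h^{\otimes N}$ followed by a diagonal correction from level $h-1$ acts as $\overline R_h^{\otimes K}$ \cite[Lem.~2.4]{SJ}. If \eqref{eq:phase} holds with all $\nu_j$ and $a_i$ odd, then \eqref{eq:difference} with $r=h$ shows that the code is $h$-orthogonal.

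\begin{lemma}\label{lem:distance}
We have $d_Z\geq d$ if and only if, for every set $A$ of fewer than $d$ coordinates, every label is attained by a word of $C_1$ vanishing on $A$. For an $r$-orthogonal code, $\Delta=d_Z$.
\end{lemma}

\begin{proof}
A vector of $C_2^\perp\setminus C_1^\perp$ supported in $A$ exists exactly when some nonzero linear functional of $u(x)$ is a linear function of $x|_A$. This happens exactly when the labels of the words vanishing on $A$ lie in a hyperplane. For the second claim, \eqref{eq:orth} gives $x\cdot y=u(x)\cdot u(y)$. Hence $C_1\setminus C_2\subset C_2^\perp\setminus C_1^\perp$, and $d_X\geq d_Z$.
\end{proof}

\subsection{Witt vectors}
We recall some facts from \cite[Ch.~II, \S6]{Ser}. For a commutative $\F_2$-algebra $A$, the ring $W_h(A)$ consists of the tuples $(y_0,\ldots,y_{h-1})\in A^h$, and ring homomorphisms act on it component-wise. Component $k$ of a sum is given by a universal integer polynomial $S_k(X_0,\ldots,X_k,Y_0,\ldots,Y_k)$. If $X_i$ and $Y_i$ are given weight $2^i$, then every monomial of $S_k$ has weight $2^k$. The \emph{Teichm\"uller lift} $[y]=(y,0,\ldots,0)$ is multiplicative, with $[0]=0$ and $[1]=1$. The finite ring $W_h(\F_q)$ has characteristic $2^h$, and $W_h(\F_q)/(2)=\F_q$.

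We also use the extension of characters in the following form. If a finite abelian group is killed by $2^h$, then every homomorphism from a subgroup to $\Z/2^h\Z$ extends to the whole group.

\section{AG codes and their Witt lifts}\label{s:outer}
Let $\ell$ be a power of $2$, and let $\gamma>1$ be a power of $\ell$. The tower of Garcia and Stichtenoth \cite{GS} contains a function field over $\F_{\ell^2}$ of genus $g\leq\gamma$, with a rational place $P_\infty$ and at least $(\ell-1)\gamma$ further rational places. Bases of the spaces $L(bP_\infty)$ can be computed and evaluated at these places in polynomial time \cite{Shum}.

We take $\ell=2^{h+1}=4\tau$, so that $q=\ell^2$ and $m=2h+2$. Let $K,d\geq1$ satisfy $K+d\leq\gamma$, and set
\[
 G=(3\gamma-2)P_\infty,\qquad n=3\tau\gamma.
\]
Since $K+n\leq(3\tau+1)\gamma\leq(\ell-1)\gamma$, we can choose distinct rational places $Q_1,\ldots,Q_K,P_1,\ldots,P_n$ different from $P_\infty$. These choices give
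\begin{equation}\label{eq:degrees}
 \deg G-(K+d-1)\geq2g-1,\qquad\tau\deg G<n.
\end{equation}
Let
\[
 V=\{f\in L(G):f(Q_i)\in\F_2\text{ for }1\leq i\leq K\}.
\]

\begin{proposition}\label{prop:witt}
For every $a\in\Z^K$, there are additive maps $\chi_1,\ldots,\chi_n:W_h(\F_q)\to\Z/2^h\Z$ such that
\[
 \sum_{j=1}^n\chi_j\bigl([f(P_j)]\bigr)\equiv\sum_{i=1}^Ka_if(Q_i)\pmod{2^h}\qquad\text{for all }f\in V.
\]
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of functions with no pole outside $P_\infty$, and consider
\[
 \cW=\{(f_0,\ldots,f_{h-1})\in W_h(\mathcal O):f_k\in L(2^kG)\text{ for }0\leq k<h\}.
\]
Every monomial of $S_k$ has weight $2^k$, so $\cW$ is closed under addition. It is finite and contains $0$, and is therefore a group. Evaluation at a rational place $P\neq P_\infty$ gives a homomorphism $\cW\to W_h(\F_q)$, which we write as $w\mapsto w(P)$.

The homomorphism $w\mapsto(w(P_1),\ldots,w(P_n))$ is injective. Indeed, if $w$ is in its kernel, then each component $f_k$ has $n>\tau\deg G\geq\deg(2^kG)$ zeros, so $f_k=0$. We may thus regard $\cW$ as a subgroup of $W_h(\F_q)^n$.

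The element $1\in W_h(\F_q)$ has order $2^h$, so there is an additive map $\chi:W_h(\F_q)\to\Z/2^h\Z$ with $\chi(1)=1$. Extend the homomorphism $w\mapsto\sum_ia_i\chi(w(Q_i))$ from $\cW$ to $W_h(\F_q)^n$. The extension has the form $(y_1,\ldots,y_n)\mapsto\sum_j\chi_j(y_j)$ with each $\chi_j$ additive. Now take $w=[f]\in\cW$ with $f\in V$. Then $w(P_j)=[f(P_j)]$, and $\chi(w(Q_i))$ is the integer $f(Q_i)\in\{0,1\}$.
\end{proof}

\begin{remark}\label{rem:explicit}
The first nonzero component of a Witt vector is additive. Hence $\cW$ is generated by the vectors whose only nonzero component, in some position $k$, belongs to a fixed $\F_2$-basis of $L(2^kG)$. For fixed $h$, the maps $\chi_j$ are therefore found by solving a linear system over $\Z/2^h\Z$ of size $O(n)\times O(n)$.
\end{remark}

Sections~\ref{s:corrected} and~\ref{s:T} use the outer codes of \cite{SJ} instead, which we now recall.

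\begin{proposition}\label{prop:SJouter}
Let $\ell\geq2\tau$ be a power of $2$. There is an explicit family of linear codes $\cC\subset\F_{\ell^2}^n$, with $n\to\infty$, such that $\cC^{\star(\tau-1)}\subset\cC^\perp$ and
\[
 \frac{\ell-\tau+1}{\tau(\ell-1)}\leq\frac{\dim\cC}{n}\leq\frac1\tau,\qquad
 \frac{d(\cC^\perp)}{n}\geq\frac{\ell-2\tau+1}{\tau(\ell-1)}.
\]
For each of these lengths, there is also an explicit self-dual code over $\F_{\ell^2}$ of minimum distance at least $n/2-n/(\ell-1)$.
\end{proposition}

\begin{proof}
The inclusion and the two lower bounds are \cite[Prop.~3.2]{SJ}. In \cite[Sec.~3]{SJ}, $\cC$ is an evaluation code $C_L(D,G)$ on a function field of genus $1\leq g\leq1+n/(\ell-1)$, with $2g-2<\deg G<n$ and $\tau G\leq E$. Here $E$ is a divisor of degree $n+2g-2$ with even coefficients, and $C_L(D,G')^\perp=C_L(D,E-G')$ for every $G'$ disjoint from $D$. Hence $\dim\cC=\deg G+1-g\leq n/\tau$. Moreover, $C_L(D,E/2)$ is self-dual and has distance at least $n/2-(g-1)$, as in \cite[Thm.~8.4.9]{Sti}.
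\end{proof}

\section{Alphabet reduction}\label{s:inner}
We need two ways of passing from $\F_q$ to $\F_2$. The first one preserves phases modulo $2^h$. Fix a basis $\beta_1,\ldots,\beta_m$ of $\F_q$ over $\F_2$, and write $\xi=\sum_i\xi_i\beta_i$. Let $\cJ$ be the collection of sets $J\subset\{1,\ldots,m\}$ with $1\leq|J|\leq h$, and put
\[
 \lambda_J(\xi)=\bigoplus_{i\in J}\xi_i,\qquad\mu_J=2^{h+1-|J|}.
\]
The triangular system in the next proof is a version modulo $2^h$ of the one used for \cite[Prop.~4.5]{SJ}.

\begin{lemma}\label{lem:inner}
Let $\chi:W_h(\F_q)\to\Z/2^h\Z$ be additive, and let $(b_J)_{J\in\cJ}$ be integers. There are integers $\nu_J$ with $b_J\leq\nu_J<b_J+\mu_J$ such that
\[
 \chi([\xi])\equiv\sum_{J\in\cJ}\nu_J\lambda_J(\xi)\pmod{2^h}\qquad\text{for all }\xi\in\F_q.
\]
\end{lemma}

\begin{proof}
If $y\equiv y'\pmod{2^k}$ with $k\geq1$, then $y^2\equiv y'^2\pmod{2^{k+1}}$. Thus elements of $W_h(\F_q)$ that agree modulo $2$ have the same $\tau$th power. It follows that
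\[
 [\xi]=[\xi^{1/\tau}]^\tau=\Bigl(\sum_{i=1}^m\xi_i[\beta_i^{1/\tau}]\Bigr)^\tau,
\]
where the $\xi_i$ on the right are the integers $0$ and $1$. By Legendre's formula, the multinomial coefficient $\binom{\tau}{k_1,\ldots,k_m}$ has $2$-adic valuation $\sum_i\sigma(k_i)-1$. This is at least $r-1$ if $r$ of the $k_i$ are nonzero. Expand the power, use $\xi_i^2=\xi_i$, and apply $\chi$. Terms involving more than $h$ of the $\xi_i$ vanish, and we obtain integers $e_I$ with
\[
 \chi([\xi])\equiv\sum_{I\in\cJ}(-2)^{|I|-1}e_I\prod_{i\in I}\xi_i\pmod{2^h}.
\]
Since $2^{|I|-1}\mu_I=2^h$, identity \eqref{eq:xor} shows that it is enough to have
\[
 \sum_{J\in\cJ,\ J\supset I}\nu_J\equiv e_I\pmod{\mu_I}\qquad\text{for all }I\in\cJ.
\]
Solve these congruences in order of decreasing $|I|$. The congruence for $I$ only prescribes $\nu_I$ modulo $\mu_I$, so $\nu_I$ can be taken in the required interval.
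\end{proof}

The second reduction only controls overlaps modulo $2$. For $m$ close to $2h$, it uses $O(2^{11h/6})$ coordinates, whereas the bound in \cite[Prop.~4.5]{SJ} has order $4^h$. It was suggested by the low algebraic immunity of the function $\Tr(\alpha^{-1})$ \cite{NGG}. The polynomial $\Pi$ below also appears in \cite{Mei}.

\begin{proposition}\label{prop:sparse}
Let $c=\lceil h/2\rceil$ and $m=3b$, with $b\geq c$. There is an additive map $\phi:\F_q\to\F_2^s$, with $s<2^{2b+c+1}$, such that $\wt(\phi(z))\equiv\Tr(z)\pmod2$ and
\[
 \sum_{p=1}^s\phi_p(z_1)\cdots\phi_p(z_h)=\Tr\Pi(z_1,\ldots,z_h)
\]
for all $z,z_1,\ldots,z_h\in\F_q$, where
\[
 \Pi=\sum_{\substack{e_1,\ldots,e_h\geq0\\2^{e_1}+\cdots+2^{e_h}=\tau}}z_1^{2^{e_1}}\cdots z_h^{2^{e_h}}.
\]
\end{proposition}

\begin{proof}
Let $\eta=1+2^b+4^b$, so that $\alpha\mapsto\alpha^\eta$ is the norm from $\F_q$ to $\F_{2^b}$. Choose an $\F_2$-subspace $H\subset\F_{2^b}$ of dimension $c$, and define
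\[
 Y=\{\alpha\in\F_q^*:\alpha^\eta\in H\},\qquad X=\{\alpha\in Y:\Tr(\alpha^{-1})=1\}.
\]
Put $\phi(z)=(\Tr(\alpha z))_{\alpha\in X}$. Then $s\leq|Y|=\eta(2^c-1)<2^{2b+c+1}$. Expanding the traces gives
\begin{equation}\label{eq:expand}
 \sum_{p=1}^s\prod_{t=1}^h\phi_p(z_t)=\sum_{0\leq e_1,\ldots,e_h<m}\pi(2^{e_1}+\cdots+2^{e_h})\prod_{t=1}^hz_t^{2^{e_t}},
\end{equation}
where
\[
 \pi(k)=\sum_{\alpha\in X}\alpha^k=\sum_{e=0}^{m-1}\sum_{\alpha\in Y}\alpha^{k-2^e}.
\]

Let $k$ be a nonempty sum of at most $h$ powers of $2$. We claim that $\sum_{\alpha\in Y}\alpha^{k-2^e}$ is $1$ if $k\equiv2^e\pmod{q-1}$, and $0$ otherwise. After applying a power of the Frobenius map, we may assume that $e=0$. Read the exponents in $k$ modulo $m$, and merge two equal powers into one until all are distinct. This does not change $k$ modulo $q-1$, so we may also assume that $1\leq k\leq q-1$ and $\sigma(k)\leq h$.

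The set $Y$ is a union of cosets of the group of $\eta$th roots of unity. Hence the sum vanishes unless $k=1+\eta j$ with $0\leq j\leq2^b-2$. In that case it equals $\sum_{y\in H\setminus\{0\}}y^j$, because $\eta$ is odd. For $j=0$, this is $1$. For $j>0$, the digits of $k$ in base $2^b$ are $j,j,j+1$. Thus $h\geq\sigma(k)\geq2\sigma(j)+1$, and $\sigma(j)<c$. Then $y^j$ is a polynomial of degree less than $c$ in the $c$ binary coordinates of $y$, and its sum over $H$ is zero. This proves the claim.

Consequently, $\pi(k)$ is $1$ if $k$ is congruent to a power of $2$ modulo $q-1$, and $0$ otherwise. In particular, $\sum_{\alpha\in X}\Tr(\alpha z)=\sum_e\pi(2^e)z^{2^e}=\Tr(z)$. Grouping the tuples in \eqref{eq:expand} by simultaneous cyclic shifts, we see that \eqref{eq:expand} is the trace of the sum of the monomials with $\sum_t2^{e_t}\equiv\tau\pmod{q-1}$. For such a tuple, the merging process ends with the single power $2^{h-1}$ after $h-1$ merges; note that $h\leq m$. Undoing a merge lowers an exponent by one, so no exponent passes below $0$. Therefore $\sum_t2^{e_t}=\tau$ as integers, and the monomials are those of $\Pi$.
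\end{proof}

\section{A correction-free construction}\label{s:free}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $h\geq3$, let $\gamma>1$ be a power of $2^{h+1}$, and let $K,d\geq1$ satisfy $K+d\leq\gamma$. There is a binary CSS code with parameters $[[N,K,\Delta]]_2$, where
\[
 \Delta\geq d,\qquad N\leq\frac{27}{2}\,9^h\gamma,
\]
that has the following properties, with no correction.
\begin{enumerate}
\item[(i)] The gate $R_h^{\otimes N}$ acts as $\overline R_h^{\otimes K}$.
\item[(ii)] For every $a\in\Z^K$, applying $R_h$ to a suitable subset of the physical qubits acts as $\bigotimes_i\overline R_h^{\,a_i}$.
\end{enumerate}
If we only require that every $\bigotimes_i\overline R_h^{\,a_i}$ be implemented by a tensor product of powers of $R_h$, then $N\leq3\cdot8^h\gamma$ suffices. For $h=3$, the two length bounds can be replaced by $4704\gamma$ and $1104\gamma$. For fixed $h$, the codes and the gates are computable in time polynomial in $\gamma$.
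\end{theorem}

\begin{proof}
We use the places and the space $V$ of Proposition~\ref{prop:witt}, with $m=2h+2$ and $n=3\tau\gamma$. Apply that proposition with $a=(1,\ldots,1)$, and apply Lemma~\ref{lem:inner} to each $\chi_j$ with $b_J=\mu_J-1$. This gives integers $r_{j,J}$, with
\[
 1\leq\mu_J-1\leq r_{j,J}\leq2\mu_J-2,
\]
such that
\begin{equation}\label{eq:allones}
 \sum_{j=1}^n\sum_{J\in\cJ}r_{j,J}\lambda_J(f(P_j))\equiv\sum_{i=1}^Kf(Q_i)\pmod{2^h}\qquad\text{for all }f\in V.
\end{equation}
Let $x(f)$ be the binary word that contains $r_{j,J}$ copies of the bit $\lambda_J(f(P_j))$, for every $j$ and $J$. The map $f\mapsto x(f)$ is $\F_2$-linear. Since $\cJ$ contains the singletons, a nonzero $f$ satisfies
\[
 \wt(x(f))\geq n-\deg G\geq\gamma\geq d.
\]
In particular, the map is injective. Let $C_1=x(V)$, and give $x(f)$ the label $(f(Q_1),\ldots,f(Q_K))$.

A set of fewer than $d$ binary coordinates involves fewer than $d$ of the places $P_j$. By \eqref{eq:degrees}, some $f\in V$ vanishes at these places and has any prescribed label. Hence the label map is onto, and Lemma~\ref{lem:distance} gives $d_Z\geq d$. We have already seen that $d_X\geq d$.

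Property (i) is \eqref{eq:allones}. For (ii), apply Proposition~\ref{prop:witt} to the given $a$, and apply Lemma~\ref{lem:inner} with $b_J=0$. We obtain integers $0\leq\nu_{j,J}\leq\mu_J-1\leq r_{j,J}$ with
\[
 \sum_{j,J}\nu_{j,J}\lambda_J(f(P_j))\equiv\sum_ia_if(Q_i)\pmod{2^h}.
\]
By \eqref{eq:phase}, it is enough to apply $R_h$ to $\nu_{j,J}$ of the copies of each bit.

The length satisfies
\[
 N\leq n\sum_{k=1}^h\binom mk\bigl(2^{h+2-k}-2\bigr)
 \leq3\cdot2^{h-1}\gamma\cdot2^{h+2}\Bigl(\frac32\Bigr)^{2h+2}=\frac{27}{2}\,9^h\gamma.
\]
For the variant with arbitrary powers, keep one copy of each bit and apply $R_h^{\nu_{j,J}}$ to it. The distance arguments are unchanged, and the length is $n|\cJ|\leq n2^{m-1}=3\cdot8^h\gamma$. For $h=3$, we have $n=12\gamma$, the sum over $k$ equals $8\cdot14+28\cdot6+56\cdot2=392$, and $|\cJ|=92$. The claim about complexity follows from Remark~\ref{rem:explicit}, since Lemma~\ref{lem:inner} is a computation of constant size at each place.
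\end{proof}

Taking $K=d=\gamma/2$ gives the following family. The same choice gives the last two rows of Table~\ref{tab:T}.

\begin{corollary}\label{cor:good}
For every $h\geq3$, there is an explicit asymptotically good family of binary CSS codes with properties \textup{(i)} and \textup{(ii)} whose rate and relative distance are both at least $9^{-h}/27$.
\end{corollary}

\section{Construction with a lower-level correction}\label{s:corrected}
The next lemma is the puncturing construction of \cite[Lem.~4.2 and Thm.~5.4]{SJ}; see also \cite{BH,KT}. We include the proof because Section~\ref{s:T} needs a weaker hypothesis on the punctured set.

\begin{lemma}\label{lem:puncture}
Let $r,e\geq2$, and let $\cC\subset\F_q^n$ be a linear code with $\cC^{\star(e-1)}\subset\cC^\perp$. Let $\phi:\F_q\to\F_2^s$ be additive, and suppose that
\[
 \Theta(z_1,\ldots,z_r):=\sum_{p=1}^s\phi_p(z_1)\cdots\phi_p(z_r)
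\]
is the trace of a homogeneous polynomial of degree $e$. Let $w_1,\ldots,w_t\in\F_q$ be such that $\Theta(w_{i_1},\ldots,w_{i_r})=1$ if and only if $i_1=\cdots=i_r$. Finally, let $S$ be a nonempty set of coordinates such that every nonzero word of $\cC^\perp$ has at least $d\geq1$ nonzero entries outside $S$. Then there is an $r$-orthogonal code with
\[
 N=s(n-|S|),\quad K=t|S|,\quad\Delta\geq d,\quad\dim C_1\leq m\dim\cC-(m-t)|S|.
\]
\end{lemma}

\begin{proof}
The $w_i$ are linearly independent over $\F_2$ by the condition on $\Theta$. Let $U$ be their span, and let $V'$ be the set of $c\in\cC$ with $c_j\in U$ for all $j\in S$. For $c\in V'$, put $x(c)=(\phi(c_j))_{j\notin S}$. Let $u(c)\in\F_2^{t|S|}$ list the coordinates of the entries $c_j$, $j\in S$, in the basis $w_1,\ldots,w_t$.

Let $A$ be a set of fewer than $d$ coordinates outside $S$. No nonzero dual word is supported in $S\cup A$, so $\cC$ projects onto $\F_q^{S\cup A}$. Hence every value of $u$ is attained by some $c\in V'$ vanishing on $A$. Taking $A=\varnothing$ also shows that $\dim_{\F_2}V'=m\dim\cC-(m-t)|S|$.

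The entries of a product of $e$ words of $\cC$ sum to zero. Therefore $\sum_{j=1}^n\Theta(c^{(1)}_j,\ldots,c^{(r)}_j)=0$ for all $c^{(1)},\ldots,c^{(r)}\in V'$. Separating the terms with $j\in S$ gives \eqref{eq:orth}. In particular, $x(c)\cdot x(c')=u(c)\cdot u(c')$. Since $u$ is onto, $x(c)=0$ implies $u(c)=0$, so $u$ defines a label on $C_1=x(V')$. Lemma~\ref{lem:distance} gives $\Delta\geq d$.
\end{proof}

\begin{theorem}\label{thm:corrected}
For every $h\geq3$, there is an explicit asymptotically good family of $h$-orthogonal codes whose rate and relative distance are both at least $2^{-17h/6-7}$.
\end{theorem}

\begin{proof}
Let $m$ be the least multiple of $6$ with $m\geq2h+2$. Then $m\leq2h+6$ and $\ell=2^{m/2}\geq4\tau$, so the codes of Proposition~\ref{prop:SJouter} have $d(\cC^\perp)\geq2^{-h}n$. Proposition~\ref{prop:sparse} applies with $b=m/3$ and gives a map with
\[
 s<2^{(4h+12)/3+(h+1)/2+1}=2^{11h/6+11/2}.
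\]
Apply Lemma~\ref{lem:puncture} with $r=h$, $e=\tau$, $t=1$, an element $w_1$ of trace one, and any set $S$ of $\lfloor2^{-h-1}n\rfloor$ coordinates. We obtain $N\leq sn$ and $K,\Delta\geq\lfloor2^{-h-1}n\rfloor$, which proves the claim for large $n$.
\end{proof}

\section{Upper bounds}\label{s:upper}
Part (a) of the next theorem iterates the halving argument of \cite{NH}, and is close in spirit to the disjointness bounds of \cite{JKY}. A Singleton bound for codes with transversal non-Clifford gates has also been given by Prakash \cite{Pra}, and we claim no priority for (a) when $h=3$. Part (b) adapts the proof of the BCH bound.

\begin{theorem}\label{thm:upper}
Let $h\geq3$, and let $\cQ$ be a binary CSS code with $K\geq1$ and $d_Z\geq2$.
\begin{enumerate}
\item[(a)] Suppose that $\cQ$ is $h$-orthogonal, or that some tensor product of single-qubit diagonal unitaries acts as $\overline R_h^{\otimes K}$ up to a global phase. Then
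\[
 N\geq2^{h-2}(K+2d_Z-2).
\]
\item[(b)] If $\cQ$ is $h$-orthogonal, then $N\geq(2^{h-1}-1)K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $d_Z\geq2$, every coordinate that vanishes on $C_2$ also vanishes on $C_1$. We delete such coordinates and assume that $C_2$ has full support.

(a) There are real numbers $\theta_j$ such that
\begin{equation}\label{eq:theta}
 \sum_j\theta_jx^{(1)}_j\cdots x^{(h)}_j\equiv\frac12\sum_iu_i(x^{(1)})\cdots u_i(x^{(h)})\pmod1
\end{equation}
for all $x^{(1)},\ldots,x^{(h)}\in C_1$. In the first case, take $\theta_j=1/2$. In the second, there are $\vartheta_j$ with $\sum_j\vartheta_jx_j\equiv2^{-h}\wt(u(x))\pmod1$ on $C_1$, and \eqref{eq:difference} gives \eqref{eq:theta} with $\theta_j=(-2)^{h-1}\vartheta_j$.

Choose $x^{(1)},\ldots,x^{(h-2)}$ independently and uniformly among the words with label $(1,\ldots,1)$, and let $A$ be the intersection of their supports. Each coordinate lies in $A$ with probability $2^{-(h-2)}$, so some choice has $|A|\leq2^{-(h-2)}N$. By \eqref{eq:theta},
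\[
 \sum_{j\in A}\theta_jy_jz_j\equiv\frac12\,u(y)\cdot u(z)\pmod1\qquad\text{for all }y,z\in C_1.
\]
Suppose that $u(y)\neq0$. Every $z$ vanishing on $A\cap\supp y$ has a label orthogonal to $u(y)$. By Lemma~\ref{lem:distance}, this forces $|A\cap\supp y|\geq d_Z$.

In particular, we can choose $A_0\subset A$ with $|A_0|=d_Z-1$. By the same lemma, there are $K$ words that vanish on $A_0$ and have the unit vectors as labels. Their restrictions to $A\setminus A_0$ span a code of dimension $K$ and distance at least $d_Z$. The Singleton bound gives $|A|-(d_Z-1)\geq K+d_Z-1$, and (a) follows.

(b) Let $v^{(1)},\ldots,v^{(\rho)}$ be a basis of $C_2$, and let $\alpha_1,\ldots,\alpha_\rho$ be a basis of $\F_{2^\rho}$ over $\F_2$. The vector $v=\sum_t\alpha_tv^{(t)}$ has no zero entry, and its coordinate-wise powers satisfy $v^{2^e}=\sum_t\alpha_t^{2^e}v^{(t)}$. If $1\leq k\leq\tau-2$, then $1\leq\sigma(k)\leq h-2$. Thus $v^k$ is a linear combination of products of between $1$ and $h-2$ words of $C_2$.

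Let $Y$ be a $K\times N$ matrix whose rows are words with the unit vectors as labels. For $k\in\Z$, put $M_k=Y\diag(v^k)Y^{\mathsf T}$. By \eqref{eq:orth}, we have $M_0=I_K$ and $M_k=0$ for $1\leq k\leq\tau-2$. Hence the block matrix $(M_{a-b})_{0\leq a,b\leq\tau-2}$ is block triangular with identity blocks on its diagonal, and it has rank $(\tau-1)K$. On the other hand,
\[
 M_{a-b}=\bigl(Y\diag(v^a)\bigr)\bigl(Y\diag(v^{-b})\bigr)^{\mathsf T},
\]
so this matrix factors through a space of dimension $N$.
\end{proof}

\begin{example}
The constant in (b) is optimal. Let $K\equiv2\pmod4$. For a label $u\in\F_2^K$ and free variables $y\in\F_2^{h-1}$ and $z\in\F_2$, consider the word with coordinates
\[
 u_i+a\cdot y\quad(1\leq i\leq K,\ a\neq0),\qquad z+b\sum_iu_i+a\cdot y\quad(b\in\F_2,\ a\text{ arbitrary}),
\]
where $a\in\F_2^{h-1}$. Modulo $2\tau$, its weight is $(\tau-1)\wt(u)+\tau\wt(u)$ if $y=0$, and $K\tau/2-\wt(u)+\tau$ otherwise. Both are congruent to $-\wt(u)$, so the code is $h$-orthogonal. Its length is $(\tau-1)K+2\tau$, and $d_Z\geq2$ because $C_2$ has full support. For $h=3$, these are the parameters $[[3K+8,K,2]]_2$ of \cite{BH}.
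\end{example}

\begin{corollary}\label{cor:length}
For $h\geq3$, $K\geq1$ and $d\geq2$, let $N_h(K,d)$ be the least length of a binary CSS code with $K$ logical qubits and distance at least $d$ on which $R_h^{\otimes N}$ acts as $\overline R_h^{\otimes K}$. Then
\[
 2^{h-2}(K+d)\leq N_h(K,d)\leq27\cdot18^h(K+d).
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:upper}(a). For the upper bound, use Theorem~\ref{thm:main} with $K+d\leq\gamma\leq2^{h+1}(K+d)$.
\end{proof}

\section{Constructions for the \texorpdfstring{$T$}{T} gate}\label{s:T}
From now on, $h=3$ and $\tau=4$. We use the two maps of \cite[Props.~7.1 and 7.3]{SJ}, which were verified there by computer. For
\begin{equation}\label{eq:maps}
 (m,s,t)=(6,14,4)\qquad\text{and}\qquad(m,s,t)=(8,25,5),
\end{equation}
they provide an additive map $\phi:\F_{2^m}\to\F_2^s$ with $\Theta(a,b,c)=\Tr(abc(a+b+c))$, together with elements $w_1,\ldots,w_t$. These satisfy the hypotheses of Lemma~\ref{lem:puncture} with $r=3$ and $e=4$.

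\subsection{Removing the Clifford correction}
The Clifford correction of any triorthogonal code can be carried out inside a second code, which only needs to be $2$-orthogonal.

\begin{proposition}\label{prop:remove}
Let $(C_1,u)$ be a triorthogonal $[[N,K]]_2$ code, and let $(C_1',u')$ be a $2$-orthogonal $[[N',K']]_2$ code with $K'>\dim C_1$. Suppose that both have distance at least $d\geq1$. Then there is a CSS code with $K$ logical qubits, length $N+2N'+4d$ and distance at least $d$ on which the strongly transversal $T$ gate acts as $\overline T^{\otimes K}$, with no correction.
\end{proposition}

\begin{proof}
For $x,y\in C_1$, define
\[
 B(x,y)=\frac{\wt(x\star y)-\wt(u(x)\star u(y))}{2}\bmod2.
\]
The numerator is even by \eqref{eq:orth} with two factors. The identity $\wt(z+z')=\wt(z)+\wt(z')-2\wt(z\star z')$, together with \eqref{eq:orth} with three factors, shows that $B$ is a symmetric bilinear form. By \cite{Lem}, every symmetric binary matrix of rank $\rho$ is the Gram matrix of vectors of length at most $\rho+1$. Hence there is a linear map $v:C_1\to\F_2^{K'}$ with $B(x,y)=v(x)\cdot v(y)$.

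On the space $Z=\{(x,x')\in C_1\times C_1':u'(x')=v(x)\}$, consider
\[
 F(x,x')=\wt(x)-\wt(u(x))+2\wt(x')\bmod8.
\]
The same weight identity gives
\[
 F(x+y,x'+y')=F(x,x')+F(y,y')-4B(x,y)-4\,x'\cdot y'.
\]
Since $x'\cdot y'=v(x)\cdot v(y)=B(x,y)$ in $\F_2$, the function $F$ is additive. Thus $F=4\lambda$ for a linear functional $\lambda:Z\to\F_2$.

The new code consists of the words
\[
 (x,x',x',z,z,z,z),\qquad(x,x')\in Z,\quad z\in\F_2^d,\quad z_1\oplus\cdots\oplus z_d=\lambda(x,x'),
\]
with label $u(x)$. Such a word has weight $\wt(u(x))+4\lambda(x,x')+4\wt(z)\equiv\wt(u(x))$ modulo $8$. This is \eqref{eq:phase} with all exponents equal to one, so the new code is also triorthogonal. Given a label and fewer than $d$ coordinates, we can choose first $x$, then $x'$, and then $z$, each vanishing on those coordinates. Lemma~\ref{lem:distance} gives the bound on the distance.
\end{proof}

\begin{theorem}\label{thm:Texplicit}
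Let $\cR,\delta>0$ satisfy $133\cR+752\delta=3$. There is an explicit family of binary CSS codes, with asymptotic rate at least $\cR$ and asymptotic relative distance at least $\delta$, on which $T^{\otimes N}$ acts as $\overline T^{\otimes K}$ with no correction.
\end{theorem}

\begin{proof}
Fix $0<\kappa<3/20$. Take $\ell=16$ in Proposition~\ref{prop:SJouter}, so that $d(\cC^\perp)\geq3n/20$ and $\dim\cC\leq n/4$. Apply Lemma~\ref{lem:puncture} with the second map in \eqref{eq:maps} and any set of $P=\lfloor\kappa n\rfloor$ coordinates. For large $n$, we obtain a triorthogonal code of length $25(n-P)$, with $K=5P$, $\dim C_1<2n$, and distance at least $d=\lceil3n/20\rceil-P$.

Next take the self-dual code of Proposition~\ref{prop:SJouter}, which has distance at least $13n/30$. The field $\F_{256}$ has a binary basis $w_1,\ldots,w_8$ with $\Tr(w_iw_j)=\delta_{ij}$ \cite{Lem}. Apply Lemma~\ref{lem:puncture} with $r=e=2$, with $\phi$ the expansion in this basis, and with any set of $\lceil n/4\rceil$ coordinates. This gives a $2$-orthogonal code with $N'\leq6n$, $K'\geq2n$, and distance at least $11n/60-1$. The last quantity is at least $d$ for large $n$.

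Proposition~\ref{prop:remove} now gives a code of length at most
\[
 25(n-P)+12n+4d\leq\frac{188}{5}n-29P+4.
\]
Its asymptotic rate and relative distance are at least
\[
 \frac{5\kappa}{188/5-29\kappa}\qquad\text{and}\qquad\frac{3/20-\kappa}{188/5-29\kappa}.
\]
As $\kappa$ varies, this pair runs through the whole segment in the statement.
\end{proof}

For comparison, the codes of \cite[Cor.~7.4]{SJ} need a Clifford correction and lie on the line $85\cR+500\delta=3$. Removing the correction therefore costs a factor smaller than $1.6$.

\subsection{Puncturing up to the dimension}
In \cite{SJ}, the number of punctured coordinates is limited by the dual distance of the outer code. We show that almost all of an information set can be punctured. Random puncturing was used to search for finite triorthogonal codes in \cite{HH}.

\begin{lemma}\label{lem:random}
For every $q$ and all $\beta,\varepsilon\in(0,1)$, there is $\delta>0$ with the following property. If $n$ is large and $\cC\subset\F_q^n$ is a linear code with $d(\cC^\perp)\geq\beta n$, then there is a set $S$ of at least $(1-\varepsilon)\dim\cC$ coordinates such that every nonzero word of $\cC^\perp$ has at least $\delta n$ nonzero entries outside $S$.
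\end{lemma}

\begin{proof}
Fix an information set $I$ of $\cC$, and let $\delta\leq\varepsilon\beta/8$. Call a nonzero dual word \emph{light} if it has fewer than $\delta n$ nonzero entries outside $I$. A dual word is determined by its entries outside $I$. Hence there are at most $2^{(H_2(\delta)+\delta\log_2q)n}$ light words, where $H_2$ is the binary entropy. Each of them has at least $\beta n/2$ nonzero entries in $I$.

Form $B\subset I$ by including each element independently with probability $\varepsilon/2$. A fixed light word has on average at least $\varepsilon\beta n/4$ nonzero entries in $B$. By the Chernoff bound, it has fewer than $\delta n$ with probability at most $e^{-\varepsilon\beta n/32}$. For small $\delta$ and large $n$, the probability that this happens for some light word is less than $1/2$. By Markov's inequality, $|B|>\varepsilon|I|$ has probability at most $1/2$. Choose $B$ avoiding both events, and put $S=I\setminus B$.
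\end{proof}

\begin{theorem}\label{thm:Trate}
For every $\cR<10/161$, there is an asymptotically good family of binary triorthogonal codes of rate at least $\cR$. For every $\cR<10/181$, there is such a family on which $T^{\otimes N}$ acts as $\overline T^{\otimes K}$ with no correction.
\end{theorem}

\begin{proof}
Fix a small $\varepsilon>0$. Take $\ell=8$ in Proposition~\ref{prop:SJouter}, so that $k=\dim\cC\geq5n/28$ and $d(\cC^\perp)\geq n/28$. Choose $S$ by Lemma~\ref{lem:random}, and apply Lemma~\ref{lem:puncture} with the first map in \eqref{eq:maps}. We obtain triorthogonal codes with $\Delta=\Omega(n)$, $K=4|S|$, and
\[
 \frac NK=\frac72\Bigl(\frac n{|S|}-1\Bigr)\leq\frac72\Bigl(\frac{28}{5(1-\varepsilon)}-1\Bigr)=\frac{161}{10}+O(\varepsilon).
\]
This proves the first claim. We also have $\dim C_1\leq6k-2|S|\leq(1+O(\varepsilon))K$.

For every large multiple $n'$ of $8$, there is a binary self-dual code of length $n'$ and distance at least $n'/10$ \cite{MST}. Take the least such $n'$ with $(1-\varepsilon)n'/2>\dim C_1$. Apply Lemmas~\ref{lem:random} and~\ref{lem:puncture} to this code, with $q=r=e=2$ and $\phi$ the identity. This gives a $2$-orthogonal code with $K'>\dim C_1$, distance $\Omega(K)$, and
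\[
 N'\leq(1+\varepsilon)n'/2\leq(1+O(\varepsilon))K.
\]
Finally, apply Proposition~\ref{prop:remove} with $d=\lceil\delta'K\rceil$, where $0<\delta'\leq\varepsilon$ is small enough that both codes have distance at least $d$. The resulting length is at most $(181/10+O(\varepsilon))K$.
\end{proof}

\subsection{Constant-overhead \texorpdfstring{$T$}{T}-state distillation}
The protocol of \cite[Cor.~7.7]{SJ}, adapted there from \cite{WHY}, uses only triorthogonality and the bound $d_Z=\Omega(N)$. It assumes ideal stabilizer operations and local stochastic input noise below a constant threshold, and its output error is exponentially small in $N$. With the codes of Theorem~\ref{thm:Trate}, it consumes $16.1+\varepsilon$ noisy $T$ states per output state, for any $\varepsilon>0$ and with a threshold that depends on $\varepsilon$. The families of \cite{SJ} consume more than $85/3\approx28.3$. By Theorem~\ref{thm:upper}(b), no error-detecting triorthogonal code can bring this number below $3$.

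\end{document}
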